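\documentclass[12pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\vv}{\mathfrak v}
\newcommand{\Tt}{\mathcal T}
\newcommand{\Pp}{\mathcal P}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\ad}{ad}

\title{Expansion of the Thin Part: A Short Proof of Quantitative Growth of Injectivity Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

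\begin{document}
\maketitle

\begin{abstract}
Gekhtman, Machado, Solan and Yifrach proved an effective form of the
Fraczyk--Gelander theorem: in a higher-rank locally symmetric space of large
volume, the heat-kernel averages concentrate on points whose injectivity radius
is at least an iterated logarithm of the time. Their proof rests on an effective
Nevo--Zimmer theorem, proved in a separate paper. We give a short proof that
uses neither paper. It shows that the mass of the thin part grows by a definite
factor each time its radius is enlarged sufficiently.

The bounds also improve. Three logarithms replace four for a definite proportion
of the mass, and $O(\log(2/\varepsilon))$ logarithms replace
$O(\varepsilon^{-8})$ for a proportion $1-\varepsilon$. The volume bound is
linear in the time instead of exponential.
\end{abstract}

\section{Introduction}

\subsection{Rigidity with a rate}

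Let $G$ be a connected centre-free simple Lie group of real rank at least two,
let $K<G$ be a maximal compact subgroup, and put $X=K\backslash G$. Fraczyk and
Gelander \cite{FG} showed that if a discrete subgroup $\Gamma\leq G$ has infinite
covolume, then the injectivity radius of $X/\Gamma$ is unbounded. They apply the
theorems of Nevo--Zimmer \cite{NZ} and Stuck--Zimmer \cite{SZ} to a limit of
random walk averages, and so obtain no rate.

A rate was found by Gekhtman, Machado, Solan and Yifrach \cite{GMSY1}. Their
proof, the only one we know of, has two parts. The paper \cite{GMSY2} develops a
structure theory for almost stationary measures, which splits such a measure
into an almost invariant part and an almost projective part. The paper
\cite{GMSY1} then analyses both parts on $G/\Gamma$. Our purpose is to reach the
same conclusion directly, without decomposing any stationary or almost
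stationary measure.

\subsection{Covolume versus injectivity radius}

Fix a time step $t_0>0$. We write $\log^{(m)}$ and $\exp^{(m)}$ for iterates.

\begin{theoremalpha}\label{thm:A}
There are $a,c,C>0$ and $p\in(0,1)$, depending only on $G$ and $t_0$, such that
for each $\varepsilon\in(0,1)$ one can find an integer
$m\leq C\log(2/\varepsilon)$ and a constant $C_\varepsilon$ for which the
following holds. Let $\Gamma\leq G$ be discrete, let $o\in X/\Gamma$ have
$\iota:=\min\{1,\inj(o)\}>0$, and let $\nu_n^o$ be the average of the heat
distributions from $o$ at times $t_0,2t_0,\dots,nt_0$. If
$n\geq\exp^{(m-1)}(C_\varepsilon\iota^{-a})$, then
\[
 \vol(X/\Gamma)\leq Cn
 \qquad\text{or}\qquad
 \nu_n^o\{x:\inj(x)\geq c\log^{(m)}n\}\geq1-\varepsilon .
\]
When $\varepsilon\geq1-p$, the value $m=3$ is admissible.
\end{theoremalpha}

This contains \cite[Theorem~A]{GMSY1}, where $t_0$ is a particular integer
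$N_0(G)$, the volume bound is $Ce^{Cn}$, and $m=O(\varepsilon^{-8})$, with $m=4$
for $\varepsilon$ close to $1$. Indeed, increasing $m$ strengthens the hypothesis
and weakens the conclusion. The version on $G/\Gamma$,
\cite[Theorem~2.5]{GMSY1}, which allows singular basepoints, is recovered in
Section~\ref{sec:consequences}.

\begin{corollary}\label{cor:gap}
If $\Gamma$ has infinite covolume and $o\in X/\Gamma$, then for all large
$\varrho$ some point within distance $\varrho$ of $o$ has injectivity radius at
least $c\log^{(3)}\varrho$.
\end{corollary}

\subsection{Method}

Call $x\in G/\Gamma$ \emph{thin} if its stabiliser has a nontrivial element of
norm at most $R$. Call it \emph{parabolic} if all elements of its stabiliser, up
to a somewhat larger norm, lie close to one proper parabolic subgroup. Suppose
that the covolume is large. We prove three facts.
\begin{enumerate}
\item The heat-kernel average gives almost the same mass to a $K$-invariant set
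and to its translates. This is a consequence of the commutativity of
bi-$K$-invariant measures.
\item From \emph{every} point, one long random step lands on a parabolic point
with probability at least $p$. Higher rank and property~$(T)$ are used only here.
\item Few points are both thin and parabolic.
\end{enumerate}
Now take the step in (2) from the thin points. It lands on points that are thin
at a larger radius $R'$. A proportion $p$ of these are parabolic, and by (1) and
(3) almost none of those is thin at radius $R$. Hence the thin part has about
$1+p$ times more mass at radius $R'$ than at radius $R$. The total mass is $1$,
so iterating proves the theorem.

\subsection{Relation to earlier work}

The opposition between almost invariance and nearly parabolic stabilisers comes
from \cite{GMSY1,GMSY2}, and in qualitative form from \cite{FG}. The proof of (2)
is a Hopf argument along a singular direction. It descends from Margulis' factor
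theorem \cite[Chapter~IV]{Ma} and from \cite{NZ}. Two of its ideas appear in
\cite{GMSY2}: comparing forward and backward averages at a dyadic scale chosen by
pigeonhole, and spreading invariance along words in the stabiliser and a
unipotent radical. For the first we use the parallelogram law in place of
entropy, as in finitary proofs of the mean ergodic theorem \cite{AGT}. For the
second we use a single application of the \L ojasiewicz inequality, a tool used
for related purposes in \cite{dS}. Lemma~\ref{lem:T} is a variant of the lattice
criterion of \cite{GMSY1}. The binomial argument for (1) goes back to Foguel
\cite{Fo}. The appendix follows Gelander--Levit--Margulis \cite{GLM}, whose
inequality was extended to the heat kernel in \cite{GMSY1}.

The main simplifications are elsewhere. Applying (2) at single points, and then
comparing two radii, replaces the successive extraction of projective pieces.
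Fact (1) replaces the quantitative Furstenberg decomposition. Fact (3) follows
from one union bound, which replaces the passage from a parabolic subgroup to its
Levi factors and then to their intersection.

\subsection{Structure of the paper}

Section~\ref{sec:def} sets up notation and states the main theorem.
Section~\ref{sec:main} derives it from three lemmas, which are proved in
Sections~\ref{sec:inv} and~\ref{sec:par} and in Appendix~\ref{app:margulis}.
Section~\ref{sec:consequences} deduces the statements above.

\section{Definitions and notation}\label{sec:def}

The letters $c,C,\delta$ denote positive constants that depend only on $G$, on
$t_0$ and on the normalisations of metric and Haar measure. They may change from
line to line. ``Large'' means larger than such a constant.

\subsection{Geometric notation}

Put $d:=\dim G$ and give $\g:=\operatorname{Lie}(G)$ the Cartan inner product
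attached to $K$. The adjoint representation identifies $G$ with a closed
semialgebraic subset of $E:=\operatorname{End}(\g)$. We write $\|\cdot\|$ for the
norm on $\g$ and for the Hilbert--Schmidt norm on $E$. The operator norm $|g|$ is
submultiplicative and bi-$K$-invariant, and
$1\leq|g|=|g^{-1}|\leq\|g\|\leq\sqrt d\,|g|$. Put
\[
 B(R):=\{g\in G:|g|\leq R\}.
\]
Let $d_G$ be the right-invariant Riemannian metric, $m_G$ a Haar measure, and
$m_K$ the Haar probability on $K$. Recall that $\log|g|$ is comparable to
$d_X(K,Kg)$, and that $m_G(B(R))\leq R^C$ for $R\geq2$.

Let $\Gamma\leq G$ be discrete. Put $Y:=G/\Gamma$, and let $\cov(Y)\in(0,\infty]$
be its Haar volume. For $x\in Y$, let $\Gamma_x$ be the stabiliser of $x$, and
put
\[
 r(x):=\min\bigl\{1,\ \inf\{\|Z\|:0\neq Z\in\g,\ \exp Z\in\Gamma_x\}\bigr\}>0 .
\]

\subsection{Parabolic subgroups}

Fix a Cartan subspace $\mathfrak a$ orthogonal to $\operatorname{Lie}(K)$, with
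simple restricted roots $\Delta$. Let $(H_\alpha)_{\alpha\in\Delta}$ be the dual
basis of $\mathfrak a$. The following objects depend on $\alpha\in\Delta$, and we
display the index only when it is needed.

Put $a_t:=\exp(tH_\alpha)$. The eigenvalues of $\ad H_\alpha$ are integers, and
their signs give a splitting $\g=\vv^-\oplus\mathfrak l\oplus\vv$. Let
$V^-:=\exp\vv^-$ and $V:=\exp\vv$, and let $L$ be the centraliser of $H_\alpha$.
Then $Q:=LV$ and $Q^-:=LV^-$ are opposite maximal parabolic subgroups, and
$G=KQ=Q^-K$. Each proper parabolic subgroup lies in a $K$-conjugate of some
$Q_\alpha$. If $v$ belongs to $V$ or $V^-$, then $\|\log v\|\leq C|v|^d$.

In the same way, conjugation by $a_t$ gives an orthogonal splitting
$E=E_-\oplus E_0\oplus E_+$. We denote the projections by $\pi_-$, $\pi_+$,
$\pi_{\geq0}$. The sum $E_{\geq0}$ is an algebra containing $Q$, and $E_{\leq0}$
is an algebra containing $Q^-$.

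\begin{definition}
For $R\geq1$, the \emph{thin set} $\Tt(R)$ consists of the $x\in Y$ with
$\Gamma_x\cap B(R)\neq\{e\}$. For $M\geq1$, the set $\Pp_\alpha(M)$ consists of
the $x\in Y$ for which some $k\in K$ satisfies
\[
 \|\pi^\alpha_-(k\gamma k^{-1})\|<1/M
 \qquad\text{for all }\gamma\in\Gamma_x\cap B(M).
\]
The \emph{parabolic set} is $\Pp(M):=\bigcup_\alpha\Pp_\alpha(M)$.
\end{definition}

These sets are Borel and $K$-invariant. The set $\Tt(R)$ increases with $R$, and
$\Pp_\alpha(M)$ decreases with $M$. For $g\in G$ we have
\begin{equation}\label{eq:equiv}
 g\Tt(R)\subseteq\Tt(|g|^2R),\qquad
 g\Pp_\alpha(|g|^2M)\subseteq\Pp_\alpha(M).
\end{equation}
For the second inclusion, suppose that $k$ works for $x$, and write $k'g=qk$ with
$k'\in K$ and $q\in Q$. Since $|q|=|g|$, conjugation by $q$ multiplies the
distance to $E_{\geq0}$ by at most $|g|^2$. So $k'$ works for $gx$.

\subsection{Measures}

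The total variation norm of a signed measure $\sigma$ is $\|\sigma\|$. A
\emph{test function} is a function $\varphi:Y\to[-1,1]$ with
$|\varphi(gx)-\varphi(x)|\leq d_G(e,g)$ for all $g$ and $x$. We write
$\|\sigma\|_w$ for the supremum of $\sigma(\varphi)$ over test functions. Note
that $\|g\sigma\|_w\leq|g|\,\|\sigma\|_w$.

Let $\mu$ be the bi-$K$-invariant probability on $G$ given by the heat kernel at
time $t_0$. The Gaussian estimates \cite{AO} imply
\begin{equation}\label{eq:heat}
 \frac{d\mu}{dm_G}(g)\geq e^{-C(1+\log|g|)^2},\qquad
 \int|g|\,d\mu(g)<\infty .
\end{equation}
Nothing else about the heat kernel is needed. Fix $x_0\in Y$ and consider the
$K$-invariant probabilities
\[
 \nu_n:=\frac1n\sum_{i=1}^n\mu^{*i}*\delta_{x_0}.
\]

Fix a smooth bi-$K$-invariant probability density $\kappa$ supported in $B(2)$.
For $S\geq1$, let $\omega_S$ be the average of the translates
$\exp(\sum_\alpha s_\alpha H_\alpha)\kappa$ over $(s_\alpha)\in[S,2S]^\Delta$. It
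is a probability on $G$ supported in $B(e^{C_0S})$, for a constant $C_0\geq1$.

\subsection{Two inequalities for polynomials}

\emph{The Remez inequality.} Let $f$ be a polynomial map of bounded degree from
$E$ to a Euclidean space. Then, for $\varepsilon>0$,
\begin{equation}\label{eq:remez}
 m_K\{k:\|f(k)\|<\varepsilon\sup\nolimits_K\|f\|\}\leq C\varepsilon^\delta ,
\end{equation}
where $C$ and $\delta$ depend on the degree bound but not on $f$. It is enough to
consider real-valued $f$. These form a finite-dimensional space of analytic
functions on the connected compact manifold $K$, so \eqref{eq:remez} follows from
\cite[Proposition~3.4]{KM} in finitely many charts. If $f$ does not vanish
identically on $K$, then $\log\|f\|$ and small negative powers of $\|f\|$ are
therefore integrable.

\emph{The \L ojasiewicz inequality} \cite[2.6.2 and 2.6.6]{BCR}. Let $f_1,f_2$ be
continuous semialgebraic functions on a closed semialgebraic subset of a
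Euclidean space, and suppose that $f_1$ vanishes wherever $f_2$ does. Then for
some constant $C$,
\begin{equation}\label{eq:loj}
 |f_1(z)|^C\leq C(1+\|z\|)^C|f_2(z)|\qquad\text{for all }z.
\end{equation}

\subsection{Statement of the main theorem}

\begin{theorem}[Small covolume or small thin part]\label{thm:main}
There are $c,C>0$ and $\theta\in(0,1)$ such that the following holds for every
discrete $\Gamma\leq G$ and every $x_0\in Y$. Let $j,n\geq1$ be integers such that
$\ell:=\log^{(2j)}n$ is defined and $\ell\geq C\,r(x_0)^{-C}$. Then
\[
 \cov(Y)\leq n\qquad\text{or}\qquad
 \nu_n(\Tt(\ell^c))\leq\theta^j+\ell^{-c}.
\]
\end{theorem}

\section{Thin and parabolic points of \texorpdfstring{$G/\Gamma$}{G/Gamma}}
\label{sec:main}

\subsection{Preliminaries on the averages}

\begin{lemma}[Translates of $K$-invariant sets]\label{lem:stat}
For every $K$-invariant Borel set $\Omega\subseteq Y$ and every $g\in G$,
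\[
 |\nu_n(g^{-1}\Omega)-\nu_n(\Omega)|\leq e^{C(1+\log|g|)^2}n^{-1/2}.
\]
\end{lemma}

\begin{proof}
The probability $\mu':=m_K*g\kappa$ is bi-$K$-invariant. It is supported in
$B(2|g|)$, and its density is at most $\sup\kappa$. By \eqref{eq:heat} we can write
$\mu=s\mu'+(1-s)\mu''$, where $s=e^{-C(1+\log|g|)^2}$ and $\mu''$ is a
bi-$K$-invariant probability.

Since $(G,K)$ is a Gelfand pair, $\mu'$ and $\mu''$ commute. Let $J$ be a binomial
variable with parameters $i+1$ and $s$, and put
$\sigma_J:=\mu'^{*J}*\mu''^{*(i+1-J)}$. The binomial formula gives
\[
 \mu^{*(i+1)}=\mathbb E\,\sigma_J,\qquad
 \mu'*\mu^{*i}=\mathbb E\Bigl[\frac{J}{s(i+1)}\,\sigma_J\Bigr].
\]
The weight $J/(s(i+1))$ has mean $1$ and variance at most $1/(s(i+1))$. So these
two measures differ in norm by at most $(s(i+1))^{-1/2}$. Averaging over $i$ and
using $\|\mu*\nu_n-\nu_n\|\leq2/n$, we get
\[
 \|m_K*g\kappa*\nu_n-\nu_n\|\leq4(sn)^{-1/2}.
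\]
The case $g=e$ gives $\|\kappa*\nu_n-\nu_n\|\leq Cn^{-1/2}$, so $\kappa$ can be
removed at this extra cost. Finally,
$(m_K*g\nu_n)(\Omega)=\nu_n(g^{-1}\Omega)$.
\end{proof}

\subsection{Statements of the key lemmas}

\begin{lemma}[Reaching parabolic points]\label{lem:reach}
There are $p>0$ and $C_1\geq C_0$ such that, if $M\geq C_1$,
$S\geq\exp(M^{C_1})$ and $\cov(Y)>e^{C_1S}$, then
\[
 \omega_S\{g:gy\in\Pp(M)\}\geq p\qquad\text{for every }y\in Y.
\]
\end{lemma}

\begin{lemma}[Parabolic points become thick]\label{lem:par}
There is $C_2\geq1$ such that, for each $\alpha\in\Delta$ and each large $R$,
some $a\in B(R^{C_2})$ has the following property. If $x\in\Pp_\alpha(R^{C_2})$
and $r(x)\geq1/R$, then
\[
 m_K\{k:akx\in\Tt(R)\}\leq R^{-c}.
\]
\end{lemma}

\begin{lemma}[Uniform discreteness]\label{lem:disc}
For all $n,R\geq1$ we have
$\nu_n\{x:r(x)<1/R\}\leq C(R\,r(x_0))^{-\delta}$.
\end{lemma}

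\subsection{Proof of Theorem~\ref{thm:main}}

Write $\nu:=\nu_n$ and $\tau(R):=\nu(\Tt(R))$. For large $R$, put
\[
 M:=R^{3C_2},\qquad S:=\exp(M^{C_1}),\qquad F(R):=\exp\exp(R^{C_3}).
\]
We fix $C_3\geq1$ so large that $F(R)\geq Re^{2C_1S}$, and so that the error in
Lemma~\ref{lem:stat} is at most $1/R$ whenever $g\in B(e^{C_1S})$ and
$n\geq F(R)$. We claim that
\begin{equation}\label{eq:growth}
 \tau(F(R))\geq(1+p)\,\tau(R)-R^{-c}
\end{equation}
provided that $R$ is large, $R\geq r(x_0)^{-2}$ and $\cov(Y)>n\geq F(R)$.

\emph{Few points are thin and parabolic.} Fix $\alpha$, put
$\Omega:=\Tt(R)\cap\Pp_\alpha(M)$, and take $a$ from Lemma~\ref{lem:par}. If
$akx\in\Omega$, then $x\in\Pp_\alpha(R^{C_2})$ by \eqref{eq:equiv}. Using
Lemma~\ref{lem:stat}, the $K$-invariance of $\nu$ and Lemma~\ref{lem:par}, we find
\[
 \nu(\Omega)\leq\frac1R+\int m_K\{k:akx\in\Omega\}\,d\nu(x)
 \leq\frac1R+R^{-c}+\nu\{r<1/R\}.
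\]
By Lemma~\ref{lem:disc}, the last term is at most $CR^{-\delta/2}$. Summing over
$\alpha$ and decreasing $c$ gives
\begin{equation}\label{eq:few}
 \nu(\Tt(R)\cap\Pp(M))\leq R^{-c}.
\end{equation}

\emph{Expansion.} Now put $\Omega:=\Tt(F(R))\cap\Pp(M)$. If $y\in\Tt(R)$ and $g$
lies in the support of $\omega_S$, then $gy\in\Tt(F(R))$ by \eqref{eq:equiv}. So
Lemma~\ref{lem:reach} gives $\omega_S\{g:gy\in\Omega\}\geq p$. Integrate over
$y\in\Tt(R)$, and apply Lemma~\ref{lem:stat} and \eqref{eq:few}:
\[
 p\,\tau(R)\leq\int\nu(g^{-1}\Omega)\,d\omega_S(g)
 \leq\nu(\Omega)+\frac1R
 \leq\tau(F(R))-\tau(R)+R^{-c}+\frac1R .
\]
This proves \eqref{eq:growth}, with a smaller $c$.

\emph{Iteration.} Suppose that $\cov(Y)>n$. Put $R_0:=\ell^{1/(2C_3)}$ and
$R_{i+1}:=F(R_i)$. The hypothesis on $\ell$ ensures that $R_0$ is large and at
least $r(x_0)^{-2}$. For large $R$ we have $F(R)^{2C_3}\leq\exp\exp(R^{2C_3})$.
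By induction, $R_i^{2C_3}\leq\exp^{(2i)}(\ell)$, and in particular $R_j\leq n$.
Thus \eqref{eq:growth} applies to $R_0,\dots,R_{j-1}$. With $\theta:=1/(1+p)$ it
gives $\tau(R_i)\leq\theta\tau(R_{i+1})+R_0^{-c}$. Since $\tau(R_j)\leq1$,
\[
 \tau(R_0)\leq\theta^j+\frac{R_0^{-c}}{1-\theta}.
\]
Decreasing $c$ once more gives the theorem. \qed

\section{Almost invariance and property \texorpdfstring{$(T)$}{(T)}}
\label{sec:inv}

This section proves Lemma~\ref{lem:reach}. We show that if $\omega_S*\delta_y$
gives little mass to $\Pp(M)$, then it is almost invariant under every
$L_\alpha$. Property~$(T)$ then bounds the covolume, and we begin with that step.

\subsection{From almost invariance to covolume}

\begin{lemma}\label{lem:T}
There is $p_0>0$ with the following property. Let $\lambda$ be a probability on
$Y$ supported in $B(\varrho)y$, for some $y\in Y$ and $\varrho\geq1$. If
$\|h\lambda-\lambda\|_w\leq p_0$ for all $\alpha$ and all
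$h\in L_\alpha\cap B(2)$, then $\cov(Y)\leq4m_G(B(2\varrho))$.
\end{lemma}

\begin{proof}
The rank is at least two, so for each simple root $\beta$ the root spaces
$\g_{\pm\beta}$ lie in some $\mathfrak l_\alpha$. Hence the compact symmetric set
$\bigcup_\alpha L_\alpha\cap B(2)$ generates $G$. By Baire's theorem, some power
of it contains $B(4)$. It follows that $\|h\lambda-\lambda\|_w\leq Cp_0$ for all
$h\in B(4)$.

The group $G$ has property~$(T)$, and $B(2)$ is a Kazhdan set
\cite[Chapter~1]{BHV}. So there is $\varepsilon_0>0$ such that, in any unitary
representation, a unit vector $\xi$ with $\|g\xi-\xi\|^2\leq\varepsilon_0$ for all
$g\in B(2)$ has a projection of norm at least $1/2$ on the invariant vectors.

Choose a smooth compactly supported probability density $\kappa'$ such that
$\|\kappa'*g\kappa-g\kappa\|\leq\varepsilon_0/4$ for all $g\in B(2)$. Averaging
against $\kappa'$ turns a measurable function bounded by $1$ into $C$ times a test
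function. Hence $\|\kappa'*\sigma\|\leq C\|\sigma\|_w$ for every signed measure
$\sigma$. Taking $\sigma=g\kappa*\lambda-\lambda$, we obtain
\[
 \|g\kappa*\lambda-\kappa'*\lambda\|\leq\varepsilon_0/4+Cp_0\leq\varepsilon_0/2
 \qquad(g\in B(2))
\]
if $p_0$ is small enough. Therefore
$\|g\kappa*\lambda-\kappa*\lambda\|\leq\varepsilon_0$.

Let $\xi\in L^2(Y)$ be the square root of the density of $\kappa*\lambda$. The
inequality $(\sqrt s-\sqrt t)^2\leq|s-t|$ gives
$\|g\xi-\xi\|^2\leq\varepsilon_0$ on $B(2)$. So $L^2(Y)$ has a nonzero invariant
vector, $\cov(Y)$ is finite, and $\langle\xi,1\rangle\geq\frac12\cov(Y)^{1/2}$.
On the other hand, $\xi$ is supported in $B(2\varrho)y$, so
$\langle\xi,1\rangle^2\leq m_G(B(2\varrho))$ by Cauchy--Schwarz.
\end{proof}

\subsection{Forward and backward averages}

Fix $\alpha\in\Delta$. Let $\eta$ be the probability on $G$ with density
proportional to $|g|^{-C_4}$, where $C_4$ is large enough that
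$\int|g|\,d\eta<\infty$. It is bi-$K$-invariant. Right translation by $h$ has norm
at most $|h|^{C_4}$ on $L^1(G,\eta)$.

Almost every $g\in G$ factors uniquely as $g=v^-lv$ with $v^-\in V^-$, $l\in L$
and $v\in V$. Write $l(g):=l$, and observe that
\begin{equation}\label{eq:levi}
 l(gv')=l(g)\quad(v'\in V),\qquad l(gh)=l(g)h\quad(h\in L).
\end{equation}

The function $b(g):=1+\log|v^-|+\log|l|+\log|v|$ is $\eta$-integrable. To see
this, view elements of $G$ as block matrices for the eigenspaces of
$\ad H_\alpha$, in decreasing order of eigenvalue. Then $v^-lv$ is the block
lower--diagonal--upper factorisation. Let $f(k)$ be the product of the leading
principal block minors of $k\in K$, so that $f(e)=1$. By Cramer's rule, the three
factors of $k$ have norm at most $C|f(k)|^{-C}$. Hence, for $q\in Q$,
\[
 b(kq)\leq C\bigl(1+\log|q|-\log|f(k)|\bigr).
\]
Integrability now follows from \eqref{eq:remez}, the decomposition $G=KQ$ and the
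left $K$-invariance of $\eta$.

Next, fix $y\in Y$ and put $\lambda:=\omega_S*\delta_y$. Then
\begin{equation}\label{eq:box}
 \|a_t\lambda-\lambda\|\leq\frac{2|t|}S,\qquad
 \|v\lambda-\lambda\|\leq\frac{C(1+\log|v|)}S\quad(v\in V).
\end{equation}
The first bound comes from translating the box $[S,2S]^\Delta$. For the second,
let $H$ be a point of the box. Then $v\exp(H)=\exp(H)\exp(Z)$ with
$\|Z\|\leq e^{-S}\|\log v\|$. As $\kappa$ is smooth,
$\|v\lambda-\lambda\|\leq\min\{2,Ce^{-S}|v|^d\}$, which is enough.

For a test function $\varphi$ and $T\geq1$, put
\[
 \varphi_T^+(x):=\frac1T\int_0^T\varphi(a_tx)\,dt,\qquad
 \varphi_T^-(x):=\frac1T\int_{-T}^0\varphi(a_tx)\,dt .
\]

\begin{lemma}[Hopf argument]\label{lem:hopf}
For every large $S$ and every test function $\varphi$, there is
$T\in[1,S^{2/3}]$ such that
\[
 \iint\bigl|\varphi_T^+(gx)-\varphi_T^-(l(g)x)\bigr|\,d\eta(g)\,d\lambda(x)
 \leq\frac C{\sqrt{\log S}} .
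\]
\end{lemma}

\begin{proof}
Put $\bar\lambda:=\int l(g)\lambda\,d\eta(g)$. Since $L$ commutes with $a_t$, the
first bound in \eqref{eq:box} also holds for $\bar\lambda$. Let
$I(T):=\int(\varphi_T^+)^2\,d\bar\lambda\in[0,1]$. We have
\[
 \varphi_T^-=\varphi_T^+\circ a_{-T},\qquad
 \tfrac12(\varphi_T^++\varphi_T^-)=\varphi_{2T}^+\circ a_{-T}.
\]
The parallelogram law therefore gives
\[
 \frac14\int(\varphi_T^+-\varphi_T^-)^2\,d\bar\lambda
 \leq I(T)-I(2T)+\frac{3T}S .
\]
Put $J:=\lfloor\log_8S\rfloor$. By telescoping, some $T=2^i$ with $J\leq i<2J$
satisfies $I(T)-I(2T)\leq1/J$. Then $S^{1/3}/2\leq T\leq S^{2/3}$, and
\begin{equation}\label{eq:agree}
 \int|\varphi_T^+-\varphi_T^-|\,d\bar\lambda\leq\frac C{\sqrt{\log S}}.
\end{equation}

For $v^-\in V^-$ and $t\geq0$ we have
$d_G(e,a_tv^-a_{-t})\leq e^{-t}\|\log v^-\|$. So for every $z\in Y$,
\[
 |\varphi_T^+(v^-z)-\varphi_T^+(z)|
 \leq\frac1T\int_0^T\min\{2,e^{-t}\|\log v^-\|\}\,dt
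 \leq\frac{C(1+\log|v^-|)}T .
\]
The same estimate holds for $\varphi_T^-$ and $V$. Let $g=v^-lv$. Apply the first
estimate at $z=lvx$, and the second at $z=lx$ to the element $lvl^{-1}\in V$. This
gives
\[
 |\varphi_T^+(gx)-\varphi_T^-(lx)|
 \leq|\varphi_T^+-\varphi_T^-|(lvx)+\frac{Cb(g)}T .
\]
Integrate over $x$. By \eqref{eq:box}, we may replace $lvx$ by $lx$ at a cost of
$Cb(g)/S$. Then integrate over $g$, using \eqref{eq:agree} and the integrability
of $b$.
\end{proof}

\subsection{Generation by the stabiliser and a unipotent radical}

As a function of $g$, the first term in Lemma~\ref{lem:hopf} is right
$\Gamma_x$-invariant, and the second is right $V$-invariant. The next lemma shows
that two such functions can be close only if they are nearly $G$-invariant, unless
$x$ is parabolic. Below, $\|\cdot\|_1$ is the norm of $L^1(G,\eta)$.

\begin{lemma}\label{lem:gen}
Let $M\geq2$ and $x\notin\Pp(M)$. Let $\Phi,\Psi\in L^1(G,\eta)$, with $\Phi$ right
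$\Gamma_x$-invariant and $\Psi$ right $V$-invariant. Then
\[
 \|\Psi(\,\cdot\,h)-\Psi\|_1\leq M^C\|\Phi-\Psi\|_1\qquad(h\in B(2)).
\]
\end{lemma}

\begin{proof}
Fix a basis $(Z_i)$ of $\vv$. Given
$\boldsymbol\gamma=(\gamma_1,\dots,\gamma_{d^2})\in G^{d^2}$, a \emph{word} will
mean a product of at most $d$ factors taken among the $\gamma_i$ and the
$\exp Z_i$. Define two continuous semialgebraic functions on $G^{d^2}$ by
\[
 f_1(\boldsymbol\gamma):=\min_{\beta\in\Delta,\ k\in K}\ \max_i
   \|\pi_-^\beta(k\gamma_ik^{-1})\|,\qquad
 f_2(\boldsymbol\gamma):=\max_{\text{words }w_1,\dots,w_d}
   |\det(w_1Z_1,\dots,w_dZ_1)|.
\]

\emph{Step 1: if $f_1>0$, then $f_2>0$.} Let $\mathbf H$ be the Zariski closure of
the group generated by the $\gamma_i$ and the $\exp Z_i$. Its real Lie algebra
$\h$ contains $\vv$. Since $f_1>0$, no proper parabolic subgroup contains all the
$\gamma_i$. By the Borel--Tits theorem \cite[\S3]{BT}, the normaliser of a
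nontrivial unipotent $\mathbb R$-subgroup lies in a proper parabolic
$\mathbb R$-subgroup. So $\mathbf H$ has trivial unipotent radical, that is, it is
reductive. By Mostow's theorem \cite{Mo}, $\h$ is then stable under some Cartan
involution of $\g$. Thus $\h$ contains the nilradicals of two opposite parabolic
subalgebras. These generate a nonzero ideal, so $\h=\g$.

The span of the vectors $wZ_1$, for $w$ of length at most $i$, grows strictly with
$i$ until it becomes $\mathbf H$-invariant. For $i=d$ it is therefore a nonzero
ideal of $\g$, hence equal to $\g$. This means that $f_2>0$.

\emph{Step 2: a quantitative basis.} From the finite set $\Gamma_x\cap B(M)$,
choose a basis of its linear span in $E$ with the largest possible volume. Repeat
entries to obtain a tuple $\boldsymbol\gamma$ of length $d^2$. By Cramer's rule,
every element of $\Gamma_x\cap B(M)$ is a combination of the $\gamma_i$ with
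coefficients in $[-1,1]$. Since $x\notin\Pp(M)$, it follows that
$f_1(\boldsymbol\gamma)\geq1/(d^2M)$. By Step~1 and \eqref{eq:loj},
$f_2(\boldsymbol\gamma)\geq M^{-C}$. So there are words $w_1,\dots,w_d$ such that
the vectors $W_i:=w_iZ_1$ satisfy
\begin{equation}\label{eq:basis}
 \|W_i\|\leq M^C,\qquad|\det(W_1,\dots,W_d)|\geq M^{-C}.
\end{equation}

\emph{Step 3: invariance.} Put $D(h):=\|\Psi(\,\cdot\,h)-\Psi\|_1$ and
$\varepsilon:=\|\Phi-\Psi\|_1$. For $g,h\in G$, $v\in V$ and $\gamma\in\Gamma_x$,
\[
 D(gh)\leq D(g)+|g|^{C_4}D(h),\qquad D(v)=0,\qquad
 D(\gamma)\leq2|\gamma|^{C_4}\varepsilon .
\]
Since $\exp(tW_i)=w_i\exp(tZ_1)w_i^{-1}$, we get $D(\exp tW_i)\leq M^C\varepsilon$
for $|t|\leq1$.

Consider the map $(t_i)\mapsto\exp(t_1W_1)\cdots\exp(t_dW_d)$ in the logarithmic
chart. By \eqref{eq:basis}, the inverse of its derivative at $0$ has norm at most
$M^C$, and its second derivatives are at most $M^C$ on a ball of radius $M^{-C}$.
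By the inverse function theorem, the image of this ball contains a $d_G$-ball
about $e$ of radius $M^{-C}$, for a larger $C$. On that ball,
$D\leq M^C\varepsilon$. Finally, subdividing a geodesic writes any $h\in B(2)$ as
a product of at most $M^C$ elements of that ball, with partial products in a fixed
compact set. Hence $D(h)\leq M^C\varepsilon$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:reach}}

Put $p:=p_0/5$, and suppose that $\lambda=\omega_S*\delta_y$ satisfies
$\lambda(\Pp(M))<p$. Fix $\alpha$, an element $h\in L\cap B(2)$ and a test
function $\varphi$. Take $T$ from Lemma~\ref{lem:hopf}, and put
\[
 \Phi_x(g):=\varphi_T^+(gx),\qquad\Psi_x(g):=\varphi_T^-(l(g)x).
\]
Let $U$ be the nonempty open set of those $g\in V^-LV$ with $d_G(e,l(g))<p$. Since
$L$ commutes with $a_t$, for $g\in U$ equation \eqref{eq:levi} gives
\[
 |\Psi_x(g)-\varphi_T^-(x)|\leq p,\qquad
 |\Psi_x(gh)-\varphi_T^-(hx)|\leq p .
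\]
Average over $U$ and apply Lemma~\ref{lem:gen}. For $x\notin\Pp(M)$ we obtain
\[
 |\varphi_T^-(hx)-\varphi_T^-(x)|
 \leq2p+\eta(U)^{-1}M^C\|\Phi_x-\Psi_x\|_1 .
\]
For $x\in\Pp(M)$, the left side is at most $2$.

Now integrate against $\lambda$. By \eqref{eq:box}, the integrals of $\varphi_T^-$
and $\varphi_T^-\circ h$ are within $2T/S$ of those of $\varphi$ and
$\varphi\circ h$, respectively. So Lemma~\ref{lem:hopf} yields
\[
 |\lambda(\varphi\circ h)-\lambda(\varphi)|
 \leq4p+\frac{M^C}{\sqrt{\log S}}+4S^{-1/3}\leq5p=p_0 ,
\]
provided that $C_1$ is large enough. Lemma~\ref{lem:T} now gives
$\cov(Y)\leq4m_G(B(2e^{C_0S}))\leq e^{C_1S}$, again for large $C_1$. This
contradicts the hypothesis. \qed

\section{The parabolic case}\label{sec:par}

We prove Lemma~\ref{lem:par} with $a=a_s$, for a time $s>0$ chosen at the end. Put
$M:=R|a|^2$, and let $x\in\Pp_\alpha(M)$ satisfy $r(x)\geq1/R$. Replacing $x$ by a
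$K$-translate, we may assume that
\begin{equation}\label{eq:near}
 \|\pi_-(\gamma)\|\leq1\qquad(\gamma\in\Gamma_x\cap B(M)).
\end{equation}
Say that $\gamma\in\Gamma_x$ \emph{survives} at $k\in K$ if
$|ak\gamma k^{-1}a^{-1}|\leq R$. Thus $akx\in\Tt(R)$ exactly when some
$\gamma\neq e$ survives at $k$. Conjugation by $a$ does not contract $E_{\geq0}$,
and it expands $E_+$ by at least $e^s$. So a survivor satisfies
\begin{equation}\label{eq:survive}
 \|\pi_{\geq0}(k\gamma k^{-1})\|\leq\sqrt d\,R,\qquad
 \|\pi_+(k\gamma k^{-1})\|\leq\sqrt d\,Re^{-s}.
\end{equation}

\emph{Step 1: survivors are short, whatever the value of $s$.} For $k\in K$,
consider the endomorphism $T_ku:=\pi_{\geq0}(kuk^{-1})$ of $E_{\geq0}$. It has norm
at most $1$, and $\det T_e=1$. By \eqref{eq:remez}, outside a set of measure
$CR^{-\delta}$ we have $|\det T_k|\geq1/R$, and hence $\|u\|\leq R\|T_ku\|$ for all
$u\in E_{\geq0}$.

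Let $\gamma$ survive at such a $k$. Then $|\gamma|\leq M$, so \eqref{eq:near}
applies. Taking $u=\pi_{\geq0}(\gamma)$ and using \eqref{eq:survive}, we get
\[
 |\gamma|\leq1+\|u\|\leq1+R(\sqrt d\,R+1)\leq R^3 .
\]

\emph{Step 2: there are few short elements.} Since $r(x)\geq1/R$ and $R$ is large,
every $\gamma\in\Gamma_x\setminus\{e\}$ satisfies $\|\gamma-e\|\geq R^{-2}$. So
the elements of $\Gamma_x\cap B(R^3)$ are $R^{-5}$-separated in $E$, and there are
at most $R^{9d^2}$ of them.

\emph{Step 3: each short element rarely survives.} Consider the seminorm
$\|u\|_+:=\sup_k\|\pi_+(kuk^{-1})\|$ on $E$. Its kernel lies in $E_{\leq0}$, and it
is stable under conjugation by $G$ because $G=Q^-K$. On this kernel, $H_\alpha$
acts diagonalisably with nonpositive eigenvalues and trace zero, so it acts
trivially. As $\g$ is simple, the kernel commutes with $\ad\g$. Comparing seminorms
on a finite-dimensional space, we conclude that
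$\|[u,\ad Z]\|\leq C\|u\|_+\|Z\|$ for all $u\in E$ and $Z\in\g$.

Now $[\gamma,\ad Z]=\ad(\gamma Z-Z)\gamma$. Hence, for $\gamma\neq e$ in
$\Gamma_x\cap B(R^3)$,
\[
 \|\gamma\|_+\geq c\,\|\gamma-e\|/|\gamma|\geq R^{-6}.
\]
By \eqref{eq:survive} and \eqref{eq:remez}, the set of $k$ at which this $\gamma$
survives has measure at most $C(R^8e^{-s})^\delta$.

The three steps give
\[
 m_K\{k:akx\in\Tt(R)\}\leq CR^{-\delta}+CR^{9d^2}(R^8e^{-s})^\delta .
\]
Choose $e^s:=R^{9+9d^2/\delta}$. The right side is then at most $2CR^{-\delta}$.
Both $|a|$ and $M$ are bounded by a fixed power $R^{C_2}$, and
$\Pp_\alpha(R^{C_2})\subseteq\Pp_\alpha(M)$. This proves
Lemma~\ref{lem:par}. \qed

\section{Deriving the consequences}\label{sec:consequences}

Let $x_0\in Y$ lie above $o\in X/\Gamma=K\backslash Y$. Then $\nu_n$ projects to
$\nu_n^o$, and $\vol(X/\Gamma)$ is a fixed multiple of $\cov(Y)$. The injectivity
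radius at the image of $x\in Y$ is
\[
 \tfrac12\inf\{d_X(K,K\gamma):e\neq\gamma\in\Gamma_x\}.
\]
It is therefore at least $c\log R$ when $x\notin\Tt(R)$. The same formula gives
$r(x_0)\geq c\iota$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $j\geq1$ be the least integer with $\theta^j<\varepsilon$, and put $m:=2j+1$.
Then $m\leq C\log(2/\varepsilon)$, and $m=3$ when $\varepsilon\geq(1+\theta)/2$.
The hypothesis on $n$ says that $\ell=\log^{(2j)}n\geq C_\varepsilon\iota^{-a}$.
For suitable $a$ and $C_\varepsilon$, Theorem~\ref{thm:main} applies and
$\theta^j+\ell^{-c}\leq\varepsilon$. Outside $\Tt(\ell^c)$, the injectivity radius
is at least a constant multiple of $\log\ell=\log^{(m)}n$.
\end{proof}

We next recover the form stated in \cite[Theorem~2.5]{GMSY1}. Let
$\mathcal I:=\inf\{d_G(e,\gamma):e\neq\gamma\in\Gamma_{x_0}\}$, so that
$r(x_0)\geq c\min\{1,\mathcal I\}$.

\begin{corollary}\label{cor:genesis}
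There are $C>0$ and $\theta_1\in(0,1)$ such that, whenever
$\ell':=\log^{(3j)}(n/2)\geq Cj(1+\mathcal I^{-1})$, either $\cov(Y)\leq n$ or
$\nu_n(\Tt(\ell'))\leq\theta_1^j$.
\end{corollary}

\begin{proof}
We have $\ell=\log^{(2j)}n\geq e^{\ell'}$. If $C$ is large enough, then
Theorem~\ref{thm:main} applies, $\ell^c\geq\ell'$, and
$\ell^{-c}\leq((1-\theta)/2)^j$. Take $\theta_1:=(1+\theta)/2$.
\end{proof}

The cited theorem assumes more about $\ell'$. It bounds the covolume by four times
the volume of a ball of radius linear in $n$, and its radius is a small power of
$\ell'$. Its lower bound for the mass has the form $\max\{p,1-Cj^{-1/8}\}$, which
is at most $1-\theta_1^j$ for suitable $p$ and $C$. So it follows from
Corollary~\ref{cor:genesis}.

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
Apply Theorem~\ref{thm:main} with $j=1$. For large $n$, the points of injectivity
radius at least $c\log^{(3)}n$ have $\nu_n^o$-mass at least $(1-\theta)/2$. By
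\eqref{eq:heat}, $\int|g|\,d\mu^{*i}\leq e^{Cn}$ for $i\leq n$. By Markov's
inequality, all but $1/n$ of the mass of $\nu_n^o$ lies within distance $Cn$ of
$o$. The two sets therefore meet. Take $n=\lfloor\varrho/C\rfloor$.
\end{proof}

\appendix
\section{A Margulis inequality}\label{app:margulis}

We prove Lemma~\ref{lem:disc} by the method of \cite{GLM}, using three standard
results.
\begin{itemize}
\item \emph{Zassenhaus' lemma} (\cite[Theorem~8.16]{Ra}; see \cite[\S7]{GLM} for
this form). There is $r_0\in(0,1]$ such that, for every discrete subgroup
$\Lambda\leq G$, the vectors $Z$ with $\|Z\|\leq r_0$ and $\exp Z\in\Lambda$ lie in
a nilpotent subalgebra of $\g$.
\item \emph{Regularity of the drift} (\cite{GR}, \cite[Chapter~10]{BQ}). Write
$g\in K\exp(H)K$ with $H$ in the closed positive chamber, and put
$\chi(g):=\min_{\alpha\in\Delta}\alpha(H)$. Since $\mu$ is Zariski dense and has a
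finite first moment, $\chi\to\infty$ in $\mu^{*i}$-probability as $i\to\infty$.
\item \emph{Borel's fixed point theorem} \cite[Proposition~15.2]{Bo}. A connected
$\mathbb R$-split solvable group acting on a projective $\mathbb R$-variety that
has a real point fixes some real point.
\end{itemize}

Let $\n$ be the sum of the positive root spaces, and let $\pi_\n$ be the orthogonal
projection onto it. Its kernel is the opposite minimal parabolic subalgebra
$\mathfrak p^-$. For a nonzero nilpotent subalgebra $\h$, let $f_\h(k)$ be the
image of a unit vector of $\bigwedge^{\dim\h}\h$ under $\pi_\n\circ k$. As
$\pi_\n\circ k$ has norm at most $1$,
\begin{equation}\label{eq:angle}
 \|\pi_\n(kZ)\|\geq\|f_\h(k)\|\,\|Z\|\qquad(Z\in\h).
\end{equation}

\begin{lemma}\label{lem:transverse}
We have $\sup_K\|f_\h\|\geq c$ for every nonzero nilpotent subalgebra $\h$.
\end{lemma}

\begin{proof}
By compactness, it is enough to show that $f_\h$ does not vanish identically. By
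the Iwasawa decomposition, vanishing means that $g\h\cap\mathfrak p^-\neq0$ for
every $g\in G$. The nilpotent subalgebras of a given dimension with this property
form a Zariski closed $G$-invariant subset of a Grassmannian. If this set is
nonempty, Borel's theorem gives a member $\h$ normalised by $\mathfrak a\oplus\n$.
In particular, $\h$ is the sum of its intersections with the weight spaces of
$\mathfrak a$.

Let $Z\in\h\cap\g_0$. Then $\ad Z$ is semisimple. It is also nilpotent on $\n$,
because $[Z,\n]\subseteq\h$. So $Z$ centralises $\n$. By duality under the Killing
form, it centralises the negative root spaces too, and hence $Z=0$.

If $\h$ contained a nonzero vector $Z$ of a negative root space, then the bracket
of $Z$ with its image under the Cartan involution would be a nonzero element of
$\h\cap\mathfrak a$. We have just excluded this. Therefore $\h\subseteq\n$, which
contradicts $\h\cap\mathfrak p^-\neq0$.
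\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:disc}]
Put $m_\h(g):=\min\{\|gZ\|:Z\in\h,\ \|Z\|=1\}$. If $g=k_1\exp(H)k_2$, then
\eqref{eq:angle} gives $m_\h(gk)\geq e^{\chi(g)}\|f_\h(k_2k)\|$. By
Lemma~\ref{lem:transverse} and \eqref{eq:remez}, there is $\delta\in(0,1]$ such
that, for all $\h$ and $g$,
\[
 \int m_\h(gk)^{-\delta}\,dm_K(k)\leq Ce^{-\delta\chi(g)}.
\]
By right $K$-invariance of $\mu$ and regularity of the drift, we can fix $N$ such
that $\int m_\h^{-\delta}\,d\mu^{*N}\leq1/2$ for all $\h$.

Given $x\in Y$, let $\h$ be a nonzero nilpotent subalgebra as in Zassenhaus' lemma
for $\Gamma_x$. Let $Z\neq0$ satisfy $\exp Z\in\Gamma_x$. If $\|Z\|\leq r_0$, then
$\|gZ\|\geq m_\h(g)r(x)$. Otherwise $\|gZ\|\geq r_0/|g|$. Hence
\[
 r(gx)^{-\delta}\leq m_\h(g)^{-\delta}r(x)^{-\delta}+(|g|/r_0)^\delta .
\]
Integrating and using \eqref{eq:heat}, we obtain
\[
 \int r(gx)^{-\delta}\,d\mu^{*N}(g)\leq\tfrac12r(x)^{-\delta}+C .
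\]
Iterate this inequality, and use $r(gx)\geq r(x)/|g|$ for the remaining steps, of
which there are fewer than $N$. Since $r\leq1$, this gives
$\int r^{-\delta}\,d(\mu^{*i}*\delta_{x_0})\leq Cr(x_0)^{-\delta}$ for every $i$.
The lemma follows by averaging over $i$ and applying Markov's inequality.
\end{proof}

\end{document}
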